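\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bmu}{\overline{\mu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cork}{cork}
\numberwithin{equation}{section}

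\title{Divisor classes, Brauer groups and $F$-nilpotence without a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$F$-nilpotent singularities, divisor class groups, Brauer groups, periods}
\subjclass[2020]{13A35, 13C20, 14B05, 14F22}

\begin{document}

\begin{abstract}
By a theorem of Srinivas and Takagi, a three-dimensional standard graded normal isolated singularity is of $F$-nilpotent type exactly when its divisor class group and the Brauer group of its punctured spectrum contain no copy of $\Q/\Z$.
We show that this criterion is false without the grading: $x^3+y^3+z^7+w^7+yw^5$ defines a factorial singularity of $F$-nilpotent type whose Brauer group contains $(\Q/\Z)^{12}$.
We prove that the criterion becomes true for all three-dimensional normal isolated singularities once the two groups are computed after reduction modulo $p$.
We also determine the quasi-homogeneous hypersurfaces of $F$-nilpotent type for which the original criterion survives perturbation.
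\end{abstract}

\maketitle

\section*{Introduction}

A normal local ring $(R,\m)$ of prime characteristic and dimension $n$ is \emph{$F$-nilpotent} if a power of Frobenius kills $H^i_{\m}(R)$ for $i<n$ and kills the tight closure of zero in $H^n_{\m}(R)$.
The notion goes back to Blickle and Bondu \cite{BB}.
A complex singularity is \emph{of $F$-nilpotent type} if almost all of its reductions have this property.
Srinivas and Takagi \cite{ST} conjectured that a normal isolated singularity is of $F$-nilpotent type precisely when $\mathrm{Gr}^0_F$ of its local cohomology vanishes, and they proved this up to dimension three.
Dirks and Witaszek \cite{DW} have since treated non-isolated singularities.
In both papers one implication in higher dimension rests on a form of the weak ordinarity conjecture \cite{MuS}.

Srinivas and Takagi also looked for a description in terms of classical invariants, modelled on Lipman's characterization of rational surface singularities by their class groups \cite{Li}.
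In dimension two they obtained one for every normal singularity: it is of $F$-nilpotent type if and only if the class group of its completion does not contain $\Q/\Z$ \cite[Theorem 4.2]{ST}.
In dimension three the Brauer group of the punctured spectrum enters as well, and their result \cite[Theorem 4.4]{ST} covers only standard graded rings.
The purpose of this paper is to settle the three-dimensional case without a grading.

Let $(x\in X)$ be a three-dimensional normal isolated singularity over $\C$, let $R=\widehat{\sO}_{X,x}$, and let $U=\Spec R\setminus\{\m\}$.
The condition in question is
\begin{equation}\tag{$*$}\label{star}
\text{neither $\Cl(R)$ nor $\Br'(U)$ contains $\Q/\Z$.}
\end{equation}
It always implies $F$-nilpotent type, and the converse holds for every quasi-homogeneous singularity (Proposition \ref{charzero}).
In contrast with dimension two, however, the converse fails in general, even for hypersurfaces.

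\begin{introthm}[\textup{=Theorem \ref{explicit}}]
Let $m$ and $n$ be distinct primes with $2/m+2/n<1$. Then
\[
x^m+y^m+z^n+w^n+y^{m-2}w^{n-2}=0
\]
is an isolated singularity of $F$-nilpotent type. Its completed local ring is factorial, and $\Br'(U)$ contains $(\Q/\Z)^{(m-1)(n-1)}$.
\end{introthm}

These examples are typical.
A quasi-homogeneous isolated hypersurface singularity of dimension three and of $F$-nilpotent type has such a perturbation unless it is rational or its link is a rational homology sphere (Theorem \ref{dichotomy}).

The reason is as follows.
Let $E$ be the reduced exceptional divisor of a log resolution $Y\to X$.
If the singularity is of $F$-nilpotent type, then $H^2(E,\Q)$ is spanned by line bundles on $E$, whereas \eqref{star} requires it to be spanned by line bundles on a formal neighborhood of $E$.
The obstruction to extending a line bundle can be nonzero, and we detect it by a period of a holomorphic three-form on the link.
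In characteristic $p$ the obstruction is killed by a power of $p$.
This leads to a form of the criterion that has no exceptions.

\begin{mainthm}[\textup{=Theorem \ref{main}}]
Let $(x\in X)$ be a three-dimensional normal isolated singularity over $\C$, and fix a prime $\ell$.
Then $(x\in X)$ is of $F$-nilpotent type if and only if, for almost all of its completed reductions $R_{\bmu}$, the $\ell$-primary torsion subgroups of $\Cl(R_{\bmu})$ and $\Br'(U_{\bmu})$ are finite.
\end{mainthm}

In particular, the factorial singularities above acquire class groups of rank at least $(m-1)(n-1)$ modulo every large prime.

We do not prove the conjecture of Srinivas and Takagi in any dimension greater than three, and we use their three-dimensional theorem as an input.
The other ingredients are classical.
Class groups of rational and of quasi-homogeneous singularities were studied by Flenner \cite{Fl}, and their variation in families by Bingener and Flenner \cite{BF}.
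Our use of periods is the Noether--Lefschetz argument, carried out with the residue calculus of Griffiths \cite{Gr} and Steenbrink \cite{St}.
The extension of line bundles by Frobenius is the device used by Keel \cite{Ke}.

\section{Preliminaries}

\subsection{Resolutions and reductions}
Throughout the paper, $(x\in X)$ is a three-dimensional normal isolated singularity over $\C$ or over $\overline{\F}_p$, and $X\setminus\{x\}$ is smooth.
We write $R=\widehat{\sO}_{X,x}$ and $U=\Spec R\setminus\{\m\}$, so that $\Cl(R)=\Pic(U)$.
The group $\Br'(U)$ is the torsion subgroup of $H^2(U_{\text{\'et}},\Gm)$.
Over $\C$ we denote the link by $L$. It is a closed oriented five-manifold, and its cohomology with finite coefficients agrees with the \'etale cohomology of $U$.

A \emph{good resolution} is the blow-up $\pi:Y\to X$ of an $\m_x$-primary ideal such that $Y$ is smooth and $E=\pi^{-1}(x)_{\rm red}$ is a simple normal crossing divisor.
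Over $\C$, good resolutions exist and may be chosen to dominate any given blow-up centered at $x$.
We denote the components of $E$ by $E_1,\dots,E_c$ and put $\widehat Y=Y\times_X\Spec R$.

Suppose that the ground field is $\C$.
Choose a model of $(X,x,\pi)$ over a finitely generated $\Z$-subalgebra $A\subset\C$.
For a closed point $\mu\in\Spec A$, the subscript $\mu$ denotes the fiber over the finite field $\kappa(\mu)$, and the subscript $\bmu$ denotes the geometric fiber.
Thus $R_{\bmu}$ is the completed local ring of $X_{\bmu}$ at $x_{\bmu}$, and $U_{\bmu}$ is its punctured spectrum.
A statement holds \emph{for almost all $\mu$} if it holds for all closed points of a dense open subset of $\Spec A$.
For almost all $\mu$, the map $\pi_{\bmu}$ is a good resolution of a normal isolated singularity, $E_{\bmu}$ has $c$ components, and $h^i(E_\mu,\sO_{E_\mu})=h^i(E,\sO_E)$ for all $i$.

\subsection{Singularities of $F$-nilpotent type}
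All that we need about $F$-nilpotence is contained in the following theorem.

\begin{thm}[{\cite[Proposition 3.3, Theorem 3.4 and Remark 3.5 (1)]{ST}}]\label{ST}
Let $\pi:Y\to X$ be a good resolution of a three-dimensional normal isolated singularity over $\C$. The following are equivalent.
\begin{enumerate}
\item $(x\in X)$ is of $F$-nilpotent type.
\item $H^1(E,\sO_E)=H^2(E,\sO_E)=0$.
\item For almost all $\mu$, Frobenius is nilpotent on $H^1(E_\mu,\sO_{E_\mu})$ and on $H^2(E_\mu,\sO_{E_\mu})$.
\end{enumerate}
\end{thm}

\begin{lem}\label{hodge}
In the situation of Theorem \ref{ST}, the following hold.
\begin{enumerate}
\item $H^1(E,\sO_E)=0$ if and only if $H^1(E,\Q)=0$.
\item $H^2(E,\sO_E)=0$ if and only if $H^2(E,\Q)$ is spanned by Chern classes of line bundles on $E$.
\item Suppose that a component of $E$ is birational to a projective surface $V$ with rational singularities. If $H^2(E,\sO_E)=0$, then $H^2(V,\sO_V)=0$.
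\end{enumerate}
\end{lem}

\begin{proof}
The scheme $E$ is reduced, connected and projective, so the exponential sequence and GAGA give an exact sequence
\[
0\to H^1(E,\Z)\to H^1(E,\sO_E)\to\Pic(E)\to H^2(E,\Z)\to H^2(E,\sO_E).
\]
Since $E$ has normal crossings, $H^i(E,\C)\to H^i(E,\sO_E)$ is surjective for all $i$ \cite{DB}.
These two facts imply (1) and (2).
For (3), the restriction $H^2(E,\sO_E)\to H^2(E_j,\sO_{E_j})$ is surjective because $\dim E=2$.
If $E_j$ is birational to $V$, its target is isomorphic to $H^2(V,\sO_V)$.
\end{proof}

\subsection{Coranks}
Let $M$ be an abelian group whose $\ell$-torsion subgroup $M[\ell]$ is finite.
Its $\ell$-primary torsion subgroup $M\{\ell\}$ is the direct sum of a finite group and $(\Q_\ell/\Z_\ell)^r$ for some $r$, and we put $\cork_\ell M=r$.
This is also the rank of the Tate module $T_\ell M=\varprojlim M[\ell^n]$.
If $\cork_\ell M=r$ for all $\ell$, then the largest divisible torsion subgroup of $M$ is $(\Q/\Z)^r$.

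\section{Divisor class groups and Brauer groups}

We first compute the two coranks from a resolution. The computation is the same in both characteristics.

\begin{prop}\label{corank}
Let $\pi:Y\to X$ be a good resolution over $\C$ or $\overline{\F}_p$, and let $\ell$ be a prime invertible in the ground field.
\begin{enumerate}
\item $H^1(U,\Q_\ell)\cong H^1(E,\Q_\ell)$, and there is an exact sequence
\[
0\to\bigoplus_{j=1}^c\Q_\ell\cdot c_1(\sO_Y(E_j)|_E)\to H^2(E,\Q_\ell(1))\to H^2(U,\Q_\ell(1))\to0.
\]
\item $\cork_\ell\Cl(R)=\dim H^1(E,\Q_\ell)$.
\item $\cork_\ell\Br'(U)$ is the codimension in $H^2(U,\Q_\ell(1))$ of the span of $c_1(\Pic U)$. It is also the codimension in $H^2(E,\Q_\ell(1))$ of the span of $c_1(\Pic\widehat Y)$.
\end{enumerate}
Over $\C$, both coranks are independent of $\ell$.
\end{prop}

\begin{proof}
By proper base change, $\widehat Y$ and $E$ have the same cohomology.
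The morphism $\widehat Y\to Y$ is regular, so it does not change cohomology with supports in $E$.
As $U=\widehat Y\setminus E$, we obtain an exact sequence
\[
H^i_E(Y,\Q_\ell)\xrightarrow{\ \iota_i\ }H^i(E,\Q_\ell)\to H^i(U,\Q_\ell)\to H^{i+1}_E(Y,\Q_\ell)\xrightarrow{\iota_{i+1}}H^{i+1}(E,\Q_\ell).
\]
The same sequence with finite coefficients shows that the groups $H^i(U,\mu_{\ell^n})$ are finite.

By the decomposition theorem \cite{BBD}, $R\pi_*\Q_\ell[3]=\mathrm{IC}_X\oplus K$, where $K$ is supported at $x$.
We have $H^j_{\{x\}}(X,\mathrm{IC}_X)=0$ for $j\le0$, and the local cohomology of $K$ at $x$ maps isomorphically to its stalk cohomology.
Hence $\iota_i$ is injective for $i\le3$.
By purity, $H^1_E(Y,\Q_\ell)=0$, and the cycle classes of the $E_j$ form a basis of $H^2_E(Y,\Q_\ell(1))$.
This proves (1).

The group $\Gamma(U,\Gm)=R^\times$ is $\ell$-divisible by Hensel's lemma.
The Kummer sequence therefore gives $T_\ell\Pic(U)=H^1(U,\Z_\ell(1))$, which proves (2).
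It also gives an exact sequence
\[
0\to\varprojlim_n\Pic(U)/\ell^n\to H^2(U,\Z_\ell(1))\to T_\ell\Br'(U)\to0.
\]
The middle term is a finitely generated $\Z_\ell$-module, so the image of the left term is the $\Z_\ell$-span of $c_1(\Pic U)$.
This is the first assertion of (3).
The second follows from (1), because $\Pic(\widehat Y)\to\Pic(U)$ is surjective and $\sO_{\widehat Y}(E_j)\in\Pic(\widehat Y)$.
Over $\C$, Chern classes of line bundles on $E$ lie in $H^2(E,\Z)$, which gives the independence of $\ell$.
\end{proof}

The next proposition records what remains true of \eqref{star} in characteristic zero.
We call $(x\in X)$ \emph{quasi-homogeneous} if it is the vertex of $\Spec B$ for a finitely generated graded ring $B=\bigoplus_{n\ge0}B_n$ with $B_0=\C$, not necessarily generated in degree one.

\begin{prop}\label{charzero}
Let $(x\in X)$ be a three-dimensional normal isolated singularity over $\C$.
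\begin{enumerate}
\item If \eqref{star} holds, then $(x\in X)$ is of $F$-nilpotent type.
\item If $(x\in X)$ is of $F$-nilpotent type, then $\Cl(R)$ does not contain $\Q/\Z$.
\item If $(x\in X)$ is of $F$-nilpotent type and is rational or quasi-homogeneous, then \eqref{star} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Assertions (1) and (2) follow by combining Proposition \ref{corank}, Lemma \ref{hodge} and Theorem \ref{ST}.
For (3), it remains to show that $\cork_\ell\Br'(U)=0$.

If the singularity is rational, then $R^2\pi_*\sO_Y=0$.
By the exponential sequence, every class in $H^2(E,\Z)$ comes from a holomorphic line bundle on a neighborhood of $E$.
Its restrictions to the infinitesimal neighborhoods of $E$ are algebraic by GAGA, and they define a line bundle on $\widehat Y$ by Grothendieck's existence theorem.
Now apply Proposition \ref{corank} (3).

Suppose next that $X=\Spec B$ is quasi-homogeneous.
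The surface $V=\Proj B$ is the quotient of the smooth variety $X\setminus\{x\}$ by $\Gm$, acting with finite stabilizers, so it has quotient singularities.
It is the exceptional divisor of the weighted blow-up of the vertex.
Taking a good resolution that dominates this blow-up, we get $H^2(V,\sO_V)=0$ from Lemma \ref{hodge} (3).
Hence $H^2(V,\Q)$ is spanned by Chern classes.

The Gysin sequence of the Seifert fibration $L\to V$ contains an injection $H^1(V,\Q)\to H^1(L,\Q)$ and an exact sequence
\[
H^2(V,\Q)\to H^2(L,\Q)\to H^1(V,\Q).
\]
We have $H^1(L,\Q)=0$ by (2) and Proposition \ref{corank}.
Thus $H^2(L,\Q)$ is spanned by Chern classes of line bundles pulled back from $V$, and Proposition \ref{corank} (3) applies again.
\end{proof}

\section{Main result}

Lemma \ref{hodge} involves line bundles on $E$, and Proposition \ref{corank} involves line bundles on $\widehat Y$.
In positive characteristic the difference disappears after inverting $p$ (compare \cite[Lemma 1.4]{Ke}).

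\begin{lem}\label{extension}
Let $\pi:Y\to X$ be a good resolution over $\overline{\F}_p$.
Then the cokernel of $\Pic(\widehat Y)\to\Pic(E)$ is killed by a power of $p$.
\end{lem}

\begin{proof}
Let $I\subset\sO_{\widehat Y}$ be the ideal generated by the ideal that was blown up.
It is invertible and ample over $R$, and its zero set is $E$.
Let $Y_n$ be the subscheme defined by $I^n$.
By Serre vanishing on $Y_1$, there is an $n_0\ge1$ such that $H^2(Y_1,I^n/I^{n+1})=0$ for all $n\ge n_0$.
The exact sequences
\[
0\to I^n/I^{n+1}\to\sO_{Y_{n+1}}^\times\to\sO_{Y_n}^\times\to1
\]
show that $\Pic(Y_{n+1})\to\Pic(Y_n)$ is surjective for $n\ge n_0$.
By Grothendieck's existence theorem, $\Pic(\widehat Y)\to\Pic(Y_{n_0})$ is surjective.

The ideal of $E$ in $Y_{n_0}$ is nilpotent.
For large $e$, the $p^e$-th power map of $\sO_{Y_{n_0}}^\times$ therefore factors through $\sO_E^\times$.
This gives a homomorphism $\Pic(E)\to\Pic(Y_{n_0})$ whose composite with restriction to $E$ is multiplication by $p^e$.
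\end{proof}

\begin{thm}\label{main}
Let $(x\in X)$ be a three-dimensional normal isolated singularity over $\C$, and fix a prime $\ell$. The following are equivalent.
\begin{enumerate}
\item $(x\in X)$ is of $F$-nilpotent type.
\item For almost all $\mu$, the groups $\Cl(R_{\bmu})\{\ell\}$ and $\Br'(U_{\bmu})\{\ell\}$ are finite.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\ell$ is invertible in $A$, and we may enlarge $A$ freely.
By Proposition \ref{corank} and Lemma \ref{extension}, condition (2) is equivalent to the following statement for almost all $\mu$:
\begin{equation}\label{modp}
H^1(E_{\bmu},\Q_\ell)=0,\quad\text{and}\quad c_1(\Pic E_{\bmu})\ \text{spans}\ H^2(E_{\bmu},\Q_\ell(1)).
\end{equation}
Let $h:E_A\to\Spec A$ be the model of $E$.
After localizing $A$, the sheaves $R^ih_*\Q_\ell$ are lisse.
In particular, $E_{\bmu}$ and $E$ have the same Betti numbers.

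Assume (1).
By Theorem \ref{ST} and Lemma \ref{hodge}, we have $H^1(E,\Q)=0$, and $H^2(E,\Q)$ is spanned by the Chern classes of line bundles $M_1,\dots,M_s$ on $E$.
We may assume that these are defined on $E_A$.
They give a morphism of lisse sheaves $\Q_\ell^{\oplus s}\to R^2h_*\Q_\ell(1)$.
It is surjective at the generic point, hence at every point.
This proves \eqref{modp}.

Conversely, assume \eqref{modp} for almost all $\mu$.
Then $H^1(E,\Q)=0$, so $H^1(E,\sO_E)=0$ by Lemma \ref{hodge}, and $H^1(E_\mu,\sO_{E_\mu})=0$ for almost all $\mu$.
Take such a $\mu$ satisfying \eqref{modp}, with residue characteristic $p>h^2(E_\mu,\sO_{E_\mu})$.
Put $q=\#\kappa(\mu)$, and consider the eigenvalues of the geometric Frobenius on $H^i(E_{\bmu},\Q_\ell)$.

For $i=0$ the only eigenvalue is $1$, and for $i=1$ there are none.
For $i=2$ each eigenvalue is $q$ times a root of unity, because every line bundle on $E_{\bmu}$ is defined over a finite field.
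For $i=3,4$ each eigenvalue is $q$ times an algebraic integer.
This is Deligne's integrality theorem \cite{De}, which says that the eigenvalues on $H^i_c$ of a scheme of dimension $r<i$ are divisible by $q^{i-r}$.
The Grothendieck--Lefschetz formula now yields
\begin{equation}\label{count}
\#E_\mu(\F_{q^n})\equiv1\pmod{q^n}\qquad\text{for all }n\ge1.
\end{equation}

Let $\varphi$ be the $\kappa(\mu)$-linear endomorphism of $H^i(E_\mu,\sO_{E_\mu})$ induced by the $q$-th power map.
Fulton's fixed point formula for proper schemes \cite{Fu} is the identity
\[
\#E_\mu(\F_{q^n})=\sum_i(-1)^i\,\mathrm{tr}\bigl(\varphi^n\mid H^i(E_\mu,\sO_{E_\mu})\bigr)\qquad\text{in }\kappa(\mu).
\]
The term $i=0$ equals $1$ and the term $i=1$ vanishes.
By \eqref{count}, all powers $\varphi^n$ with $n\ge1$ have trace zero on $H^2(E_\mu,\sO_{E_\mu})$.
Since $p$ exceeds the dimension of this space, Newton's identities show that $\varphi$ is nilpotent on it.
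Thus condition (3) of Theorem \ref{ST} holds, and $(x\in X)$ is of $F$-nilpotent type.
\end{proof}

\begin{cor}\label{rank}
If $(x\in X)$ is of $F$-nilpotent type, then $\Cl(R_{\bmu})$ has rank at least $b_2(L)$ for almost all $\mu$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{corank} (3), divisor classes span $H^2(U_{\bmu},\Q_\ell(1))$.
By Proposition \ref{corank} (1), applied in both characteristics, this space has dimension $b_2(E)-c=b_2(L)$.
\end{proof}

\section{Failure of the criterion in characteristic zero}

We now show that the reduction modulo $p$ in Theorem \ref{main} cannot be avoided.

Grade $S=\C[x_1,\dots,x_4]$ by positive weights $w_1,\dots,w_4$ with greatest common divisor one, and write $t\cdot x=(t^{w_1}x_1,\dots,t^{w_4}x_4)$.
Let $f_0\in S_d$ have an isolated critical point at the origin, and put
\[
a=d-(w_1+\dots+w_4).
\]
For $g\in S_{>d}$, let $X_g=\{f_0+g=0\}$.
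We denote its completed local ring at the origin by $R_g$, and the punctured spectrum by $U_g$.
Let $\Omega_g$ be the residue along $X_g$ of $dx/(f_0+g)$, where $dx=dx_1\wedge\dots\wedge dx_4$.
Finally, let $\Sigma\subset\C^4$ be the unit sphere, let $L_0=X_0\cap\Sigma$, and put $b=b_2(L_0)=b_3(L_0)$.
The link $L_0$ is simply connected \cite[Theorem 5.2]{Mi}, so $H_3(L_0,\Z)\cong H^2(L_0,\Z)$ is free of rank $b$.

The map $(t,x)\mapsto t\cdot x$ identifies $(0,\infty)\times\Sigma$ with $\C^4\setminus\{0\}$.
The slice of $X_g$ at level $t$ is
\[
L_t=\{x\in\Sigma\mid f_0(x)+t^{-d}g(t\cdot x)=0\}.
\]
Since $X_0$ is transversal to $\Sigma$, the $L_t$ form a smooth proper family for $0\le t<t_0$, provided $t_0$ is small.
Let $W$ be the part of $X_g$ inside the ellipsoid $t_0\cdot\Sigma$.
It is a Stein neighborhood of the origin, and by Ehresmann's theorem
\begin{equation}\label{product}
W\setminus\{0\}\cong(0,t_0)\times L_0.
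\end{equation}
In particular, $(0\in X_g)$ is an isolated, hence normal, singularity with link $L_0$.

\begin{lem}\label{weights}
For every $g\in S_{>d}$, the singularity $(0\in X_g)$ is rational if and only if $a<0$, and it is of $F$-nilpotent type if and only if $S_a=0$.
\end{lem}

\begin{proof}
The weighted blow-up $Y'\to X_g$ is the quotient of
\[
\widetilde Y=\{(x,s)\in(\C^4\setminus\{0\})\times\C\mid f_0(x)+s^{-d}g(s\cdot x)=0\}
\]
by the action $u(x,s)=(u\cdot x,u^{-1}s)$ of $\Gm$.
The fiber of $\widetilde Y$ over $s=0$ is the smooth irreducible variety $X_0\setminus\{0\}$, and the action on it is generically free.
Hence $Y'$ has quotient singularities near its exceptional divisor $V=\Proj S/(f_0)$, and so does $V$.

Let $v$ be the order of vanishing along $V$.
Represent a nonzero $h\in\sO_{X_g,0}$ by a power series of the largest possible weighted order.
Its initial form is not divisible by $f_0$, so $v(h)$ is the degree of this form.
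In particular, $v$ does not take the value $a$ if $S_a=0$.
By adjunction,
\[
v(\Omega_g)=(w_1+\dots+w_4-1)-d=-a-1.
\]

Take a good resolution $\pi:Y\to X_g$ that dominates $Y'$.
Since $Y'$ has rational singularities, at the origin we have
\[
\pi_*\omega_Y=\{h\Omega_g\mid v(h)\ge a+1\},\qquad
\pi_*\omega_Y(E)\subseteq\{h\Omega_g\mid v(h)\ge a\}.
\]
The hypersurface $X_g$ is rational if and only if $\Omega_g\in\pi_*\omega_Y$, that is, if and only if $a<0$.

If $S_a=0$, then $\pi_*\omega_Y(E)=\pi_*\omega_Y$.
By Grauert--Riemenschneider vanishing the quotient of these two modules is $H^0(E,\omega_E)$, so $H^2(E,\sO_E)=0$ by duality.
Also $H^1(E,\sO_E)=0$ by Proposition \ref{corank} (1) and Lemma \ref{hodge} (1), because the link is simply connected.
By Theorem \ref{ST}, the singularity is of $F$-nilpotent type.

Conversely, $H^2(V,\sO_V)$ is dual to $(S/(f_0))_a$, which equals $S_a$ because $a<d$.
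If $S_a\neq0$, then $H^2(E,\sO_E)\ne0$ by Lemma \ref{hodge} (3), and the singularity is not of $F$-nilpotent type.
\end{proof}

Taking tubes around cycles defines a map $\tau:H_3(L_0,\Z)\to H_4(\Sigma\setminus L_0,\Z)$.
It is an isomorphism, because $H_4(\Sigma,\Z)=H_5(\Sigma,\Z)=0$.
For $g\in S_{d+a}$, define
\[
\lambda_g:H_3(L_0,\Z)\to\C,\qquad
\lambda_g(\gamma)=\frac1{2\pi i}\int_{\tau(\gamma)}\frac{g\,dx}{f_0^2}.
\]

\begin{prop}\label{periods}
Suppose that $a>0$ and $S_a=0$.
\begin{enumerate}
\item The linear map $S_{d+a}\to\Hom(H_3(L_0,\Z),\C)$, $g\mapsto\lambda_g$, is surjective.
\item Let $g\in S_{d+a}$. Under the identification \eqref{product}, the period of $\Omega_g$ over a class $\gamma\in H_3(L_0,\Z)$ is $-\lambda_g(\gamma)$.
\item If $g\in S_{d+a}$ and $\lambda_g$ is injective, then $R_g$ is factorial and $\Br'(U_g)$ contains $(\Q/\Z)^b$.
\end{enumerate}
\end{prop}

\begin{proof}
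The space $\Sigma\setminus L_0$ is a deformation retract of the affine variety $\C^4\setminus X_0$.
The connected group $\C^\times$ acts trivially on the cohomology of the latter.
Therefore, for a homogeneous polynomial $h$,
\begin{equation}\label{degree}
\Bigl[\frac{h\,dx}{f_0^k}\Bigr]=0\ \text{ in }H^4(\C^4\setminus X_0,\C)\quad\text{unless}\quad\deg h=(k-1)d+a.
\end{equation}

(1) By the algebraic de Rham theorem and \eqref{degree}, the space $H^4(\C^4\setminus X_0,\C)$ is spanned by the classes of $h\,dx/f_0^k$ with $k\ge1$ and $h\in S_{(k-1)d+a}$.
We must show that those with $k=2$ suffice.
For $k=1$ we have $h\in S_a=0$.

The Jacobian ring $J=S/(\partial_1f_0,\dots,\partial_4f_0)$ is a graded Artinian Gorenstein ring with socle degree $\sum_i(d-2w_i)=2d+2a$.
Thus $J_{2d+a}$ is dual to $J_a=0$.
Moreover $J_{(k-1)d+a}=0$ for $k\ge4$, because $a<d$.
For $k\ge3$ we can therefore write $h=\sum_ih_i\,\partial_if_0$ with homogeneous $h_i$, and then
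\[
\Bigl[\frac{h\,dx}{f_0^k}\Bigr]=\frac1{k-1}\Bigl[\frac{(\sum_i\partial_ih_i)\,dx}{f_0^{k-1}}\Bigr].
\]
Descending induction on $k$ proves (1).

(2) The map $x\mapsto t\cdot x$ pulls $dx/(f_0+g)$ back to $t^{-a}dx/(f_0+t^ag)$.
Fix a cycle representing $\gamma$ and a tube $T\subset\Sigma\setminus L_0$ around it.
For small $t>0$, the submanifold $L_t$ is the image of $L_0$ under an isotopy of $\Sigma$ close to the identity.
Hence $T$ is disjoint from $L_t$, and it is homologous in $\Sigma\setminus L_t$ to the tube around the transported cycle.
By Leray's residue formula, the period in question is
\[
\frac{t^{-a}}{2\pi i}\int_T\frac{dx}{f_0+t^ag}
=\sum_{j\ge0}\frac{(-1)^jt^{(j-1)a}}{2\pi i}\int_T\frac{g^j\,dx}{f_0^{j+1}}.
\]
The expansion is valid for small $t$ because $T$ is compact.
Since $\deg g^j=jd+ja$ and $a\ne0$, all terms with $j\ne1$ vanish by \eqref{degree}.
The remaining term is $-\lambda_g(\gamma)$.

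(3) By Elkik's theorem \cite[Th\'eor\`eme 3]{El}, every line bundle on $U_g$ comes from the punctured spectrum of the henselization of $\sO_{X_g,0}$.
Hence every divisor class of $R_g$ comes from a reflexive analytic sheaf $M$ of rank one on $W$, for $t_0$ small enough.
Let $\gamma\in H_3(L_0,\Z)$ be Poincar\'e dual to the class $c_1(M|_{W\setminus\{0\}})\in H^2(L_0,\Z)$.
Represent this class in de Rham cohomology by the Chern form $\theta$ of a Hermitian metric.
The form $\theta\wedge\Omega_g$ has type $(4,1)$ on a complex threefold, so it is zero.
By (2),
\[
-\lambda_g(\gamma)=\int_\gamma\Omega_g=\int_{t\cdot L_t}\theta\wedge\Omega_g=0.
\]
Since $\lambda_g$ is injective, $\gamma=0$, and so $c_1(M|_{W\setminus\{0\}})=0$.

The space $W$ is Stein and has depth three at the origin, so $H^1(W\setminus\{0\},\sO)=0$.
By the exponential sequence, $M|_{W\setminus\{0\}}$ is trivial.
As $M$ is reflexive, it is trivial as well.
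Thus $\Cl(R_g)=0$.
Proposition \ref{corank} (3) then gives $\cork_\ell\Br'(U_g)=b$ for all $\ell$.
\end{proof}

\begin{thm}\label{dichotomy}
Suppose that $(0\in X_0)$ is of $F$-nilpotent type.
Then $(0\in X_g)$ is of $F$-nilpotent type for every $g\in S_{>d}$, and the following alternative holds.
\begin{enumerate}
\item If $(0\in X_0)$ is rational or $b=0$, then every $(0\in X_g)$ satisfies \eqref{star}.
\item Otherwise $a>0$, and for every $g\in S_{d+a}$ outside a countable union of hyperplanes, $R_g$ is factorial and $\Br'(U_g)$ contains $(\Q/\Z)^b$. In particular, \eqref{star} fails for these $g$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{weights}, we have $S_a=0$, and every $X_g$ is of $F$-nilpotent type.
If $X_0$ is rational, then so is $X_g$ by the same lemma, and Proposition \ref{charzero} (3) applies.
If $b=0$, then $H^1(U_g,\Q_\ell)=H^2(U_g,\Q_\ell)=0$, and Proposition \ref{corank} applies.

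In the remaining case $a\ge0$, and $a\neq0$ because $S_0\ne0$.
By Proposition \ref{periods} (1), for each nonzero $\gamma\in H_3(L_0,\Z)$ the equation $\lambda_g(\gamma)=0$ defines a hyperplane in $S_{d+a}$.
Outside the union of these hyperplanes $\lambda_g$ is injective, and we conclude by Proposition \ref{periods} (3).
\end{proof}

When $f_0$ has enough symmetry, a single monomial $g$ suffices. This gives examples over $\Q$.

\begin{thm}\label{explicit}
Let $m$ and $n$ be distinct primes with $2/m+2/n<1$, and let
\[
f=x^m+y^m+z^n+w^n+y^{m-2}w^{n-2}.
\]
\begin{enumerate}
\item The origin is an isolated singularity of $F$-nilpotent type of $\{f=0\}\subset\C^4$.
\item The ring $\C[[x,y,z,w]]/(f)$ is factorial, and the cohomological Brauer group of its punctured spectrum contains $(\Q/\Z)^{(m-1)(n-1)}$.
\item For all large $p$, the divisor class group of $\overline{\F}_p[[x,y,z,w]]/(f)$ has rank at least $(m-1)(n-1)$.
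\end{enumerate}
\end{thm}

\begin{proof}
Take $f_0=x^m+y^m+z^n+w^n$ with weights $(n,n,m,m)$.
Then $d=mn$ and $a=mn-2m-2n>0$.
A monomial of degree $i$ in $x,y$ and degree $j$ in $z,w$ has weighted degree $(k-1)d+a$ if and only if
\[
n(i+2)+m(j+2)=kmn.
\]
This forces $m\mid i+2$ and $n\mid j+2$.
There is no solution for $k=1$, so $S_a=0$.
For $k=2$ the only solution is $(i,j)=(m-2,n-2)$.
Hence $S_{d+a}$ has dimension $(m-1)(n-1)$ and contains $g=y^{m-2}w^{n-2}$.
Lemma \ref{weights} gives (1).

The monodromy of $f_0$ has finite order, so $b$ is the multiplicity of its eigenvalue $1$.
By \cite[Theorem 9.1]{Mi}, the eigenvalues are the products $\alpha\alpha'\beta\beta'$, where $\alpha,\alpha'$ run over the nontrivial $m$-th roots of unity and $\beta,\beta'$ over the nontrivial $n$-th roots of unity.
Therefore $b=(m-1)(n-1)$.
The surjection of Proposition \ref{periods} (1) is thus bijective, and in particular $\lambda_g\ne0$.

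Let $\zeta_m$ and $\zeta_n$ be primitive roots of unity of orders $m$ and $n$.
The automorphism $\sigma(x,y,z,w)=(\zeta_mx,y,\zeta_nz,w)$ preserves $f_0$, $g$ and $\Sigma$.
It multiplies the volume form by $\zeta=\zeta_m\zeta_n$, a primitive $mn$-th root of unity.
Hence $\lambda_g(\sigma_*\gamma)=\zeta\lambda_g(\gamma)$, and the image of $\lambda_g$ is a nonzero $\Z[\zeta]$-submodule of $\C$.
Its rank over $\Z$ is therefore at least $[\Q(\zeta):\Q]=(m-1)(n-1)=b$.
Since $H_3(L_0,\Z)$ is free of rank $b$, the map $\lambda_g$ is injective.
Now (2) follows from Proposition \ref{periods} (3).
Assertion (3) follows from Corollary \ref{rank}, since the singularity has a good resolution over $\Q$.
\end{proof}

\begin{rem}
For $(m,n)=(3,7)$ we obtain $x^3+y^3+z^7+w^7+yw^5$.
This singularity has the same link as $x^3+y^3+z^7+w^7$, and their weighted blow-ups have the same exceptional divisor.
Both are of $F$-nilpotent type.
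The second satisfies \eqref{star} by Proposition \ref{charzero} (3), while the first has a Brauer group of corank $12$.
\end{rem}

\end{document}
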